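\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{\textbf{A}\hspace{-3pt}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example - Lattice $\varphi^4$ model}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tv}[1]{\|#1\|_{\mathrm{TV}}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
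\newcommand{\ass}[1]{\textbf{A}\ref{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Cov}{Cov}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The zigzag process from a cold start]{The zigzag process from a cold start:
entropy decay and mixing times without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The convergence of the zigzag process in dimension $d$ is studied when no warm
start is available. The target satisfies a logarithmic Sobolev inequality, and the
Hessian of its potential is bounded from below. First, the relative entropy is
shown to decay at an explicit dimension-free rate, up to a remainder which
accounts for the large partial derivatives met by the process. Second, for two
classes of non-convex potentials, the mixing time from any point with bounded
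coordinates is proven to be $o(\log^2 d)$. No weak coupling is required, and the
lattice $\varphi^4$ model is covered in its whole high temperature phase. Away
from product measures, earlier bounds grew at least like $\sqrt d$. Finally, we
give a sparse and well-conditioned Gaussian target for which the process needs a
time $d^{1/20}$ to mix, although its initial coordinates are only of order
$\sqrt{\log d}$.
\end{abstract}

\maketitle

\section{Introduction}

The zigzag process is a piecewise deterministic Markov process (PDMP) designed to
sample from a target distribution $\pi=\rme^{-U}\rmd x$ on $\R^d$ \cite{BFR}. Each
coordinate moves at unit speed, and turns back at a rate which involves a single
partial derivative of $U$. The process can be simulated without time
discretization, and its scaling limits for product targets make it attractive in
high dimension \cite{BKR}. One may thus hope that, like the Langevin diffusion, it
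reaches equilibrium from a cold start in a time which is polylogarithmic in $d$.
Coupling arguments give such bounds for small perturbations of product measures
\cite{Mon}. To our knowledge, the question has remained open outside this
perturbative regime.

Ergodicity in fixed dimension is established in \cite{BRZ}, and the transient
phase is described by fluid limits in \cite{ABKR}. Explicit rates, some of them
dimension-free, are known in $\mathrm L^2$ \cite{ADNR,LW1}. However, the $\chi^2$
divergence of a cold start is exponential in $d$, so that these rates only give a
time of order $d$. For this reason, the complexity bound of \cite{LW2} assumes a
warm start. The cold-start bound of \cite{LL1}, for strongly log-concave targets,
is of order $d^{5/4}$ gradient evaluations. Under a logarithmic Sobolev inequality
and a lower bound on $\nabla^2U$, Lu and Luo \cite{LL3} obtain a time of order
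$\sqrt{\mathsf R\log \mathsf R}$, where $\mathsf R$ is the initial R\'enyi
divergence, and show that this is nearly optimal in the worst case. For a cold
start, $\mathsf R$ is of order $d$ at best.

The relative entropy of a cold start is of order $d$ only, and its exponential
decay would settle the matter. Lu \cite{Lu1} proved a sharp decay for the kinetic
Langevin diffusion by optimal transport, and an entropy method for the bouncy
particle sampler is developed in \cite{LL2}. Monmarch\'e and Wang \cite{MW}
extended \cite{Lu1} to randomized Hamiltonian Monte Carlo. They also proved that
the zigzag process does not contract the relative entropy at any rate, even for a
standard Gaussian target, and asked which weaker forms of convergence survive.

Our results and the plan of the paper are as follows. Section~\ref{sec:def}
defines the process and records what its entropy production controls. In
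Section~\ref{sec:accel}, we bound the second time derivative of the squared
Wasserstein distance between the law of the position and an arbitrary fixed
measure. Section~\ref{sec:entropy} deduces a dimension-free decay of the entropy
(Theorem~\ref{thm:entropy}), in which the obstruction of \cite{MW} appears as an
explicit remainder. Two conditions under which this remainder is negligible are
given in Section~\ref{sec:lyap}. Our main result, Theorem~\ref{thm:mixing}, is
proven in Section~\ref{sec:mixing}. Under either condition, for forces growing
like $|x|^p$, the mixing time from a point with bounded coordinates is
$O((\log d)^{1+p/(p+1)})$. As a consequence, a sample costs $O(d\log^3d)$
evaluations of a partial derivative. Finally, Section~\ref{sec:tree} shows that
some condition of this kind is needed, since polylogarithmic mixing fails for a
Gaussian field on a tree (Theorem~\ref{thm:tree}). The lattice $\varphi^4$ model
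illustrates the statements as we go.

\subsection*{Notation and conventions}
For $x\in\R^d$, $|x|$ is the Euclidean norm and $|x|_\infty=\max_i|x_i|$. Sums
over $i$ run over the $d$ coordinates, and $s_+=\max(s,0)$. For
$v\in\{-1,1\}^d$, $v_{-i}$ is $v$ without its $i$th entry. The map $F_i$ changes
the sign of $v_i$ in $(x,v)$.

We write $H(q|\pi)=\int\log(\rmd q/\rmd\pi)\rmd q$ for the relative entropy,
$I(q|\pi)=\int|\nabla\log(\rmd q/\rmd\pi)|^2\rmd q$ for the Fisher information,
and $W_2$ for the quadratic Wasserstein distance. An absolutely continuous measure
$q$ on $\R^d$ is identified with its density, and $S(q)=\int q\log q\,\rmd x$. We
set $\tv{\nu-\nu'}=\sup_{\mathsf A}|\nu(\mathsf A)-\nu'(\mathsf A)|$, so that
Pinsker's inequality reads $2\tv{\nu-\nu'}^2\leq H(\nu|\nu')$.

\section{The zigzag process and its entropy production}
\label{sec:def}

\subsection*{Definition of the process}
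Let $U\in\mathrm C^2(\R^d)$ be such that $\pi=\rme^{-U}\rmd x$ is a probability
measure, and let $\gamma>0$. The zigzag process $Z_t=(X_t,V_t)$ is the PDMP on
$\R^d\times\{-1,1\}^d$ with generator
\begin{equation*}
 \cL f=\ps{v}{\nabla_xf}+\sum_i\lambda_i\,(f\circ F_i-f),\qquad
 \lambda_i(x,v)=(v_i\partial_iU(x))_++\gamma .
\end{equation*}
Its semigroup is denoted by $(P_t)_{t\geq0}$. Note that
\begin{equation}\label{eq:rates}
 2\lambda_i(x,v)=v_i\partial_iU(x)+a_i(x),\qquad\text{where }
 a_i=|\partial_iU|+2\gamma .
\end{equation}
Since $|X_t-X_0|_\infty\leq t$, a process started in a compact set stays in a
compact set over bounded times. Hence it is non-explosive, and Dynkin's formula
applies to all $\mathrm C^1$ functions. The product $\mu$ of $\pi$ and of the
uniform law on $\{-1,1\}^d$ is invariant, see \cite{BFR} or
Appendix~\ref{app:forward}.

By \cite[Section 4]{DGM}, the law of a PDMP is unchanged when a jump mechanism is
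split into several ones, or when jumps which do not move the state are added. In
particular, we may assume that $v_i$ is flipped at the points of a Poisson process
of rate $\gamma$, and in addition at rate $(v_i\partial_iU)_+$.

Our standing assumption on the target is the following.

\begin{assumption}\label{a:lsi}
There exist $0<\rho\leq K$ such that $\nabla^2U\geq-K\,\Id$ on $\R^d$, and
$2\rho H(q|\pi)\leq I(q|\pi)$ for every probability measure $q$ on $\R^d$.
\end{assumption}

The condition $\rho\leq K$ is not a restriction, since $K$ can be increased.

\subsection*{Entropy production}
A law on $\R^d\times\{-1,1\}^d$ is called \emph{regular} if it has a bounded and
compactly supported density with respect to $\mu$. Given a regular law $\nu_0$, we
set $\nu_t=\nu_0P_t$ and $\cH(t)=H(\nu_t|\mu)$, and we denote by $q_t$ the law of
$X_t$. Let $\psi(y,y')=y\log(y/y')-y+y'$, extended to $\R_+^2$ by lower
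semicontinuity. The next lemma is classical, and is proven in
Appendix~\ref{app:forward}.

\begin{lemma}\label{lem:balance}
If $\nu_0$ is regular, then so is $\nu_t$ for all $t\geq0$. Let
$g_t=\rmd\nu_t/\rmd\mu$ and
$\cD(t)=\sum_i\int\lambda_i\,\psi(g_t,g_t\circ F_i)\,\rmd\mu$. Then, for all
$0\leq t_0\leq t_1$,
\[
 \int_{t_0}^{t_1}\cD(t)\,\rmd t\leq\cH(t_0)-\cH(t_1).
\]
\end{lemma}

The entropy production $\cD$ controls the conditional means
$m_i=\E[V_{t,i}\,|\,X_t,V_{t,-i}]$, whose dependence on $t$ is left implicit. For
a threshold $G\geq0$, define
\begin{equation}\label{eq:remainder}
 \cR_G(t)=\sum_i\E\big[(|\partial_iU(X_t)|-G)_+^2\big],\qquad
 \cF_G(t)=\sqrt{2(G+2\gamma)\cD(t)}+\sqrt{\cR_G(t)} .
\end{equation}

\begin{lemma}\label{lem:production}
Let $\nu_0$ be regular. For all $t\geq 0$ and $G\geq0$,
\begin{enumerate}[label=(\alph*)]
\item $\sum_i\E[m_i^2]\leq\cD(t)/(2\gamma)$;
\item $\cH(t)-H(q_t|\pi)-\sum_i\E[\log(1-m_i^2)]\leq\cD(t)/\gamma$;
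\item $\sum_i\E[a_i(X_t)^2m_i^2]\leq\cF_G(t)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $g_t=\frac12(g_t+g_t\circ F_i)(1+v_im_i)$, and $\psi$ is homogeneous of
degree one. If $\lambda_i^\pm$ denotes the value of $\lambda_i(X_t,v)$ for
$v_i=\pm1$, we get
\begin{equation}\label{eq:Dm}
 \cD(t)=\frac12\sum_i\E\big[\lambda_i^+\psi(1+m_i,1-m_i)
 +\lambda_i^-\psi(1-m_i,1+m_i)\big].
\end{equation}
As $\lambda_i^\pm\geq\gamma$, it follows that
$\cD(t)\geq\gamma\sum_i\E[J(m_i)]$, where $J(m)=m\log\frac{1+m}{1-m}$. The
inequality $J(m)\geq2m^2$ gives (a).

Let $h(m)=\frac{1+m}2\log(1+m)+\frac{1-m}2\log(1-m)\geq0$. The chain rule and the
sub-additivity of entropy for product measures \cite[Theorem 4.10]{BLM} yield
$\cH(t)-H(q_t|\pi)\leq\sum_i\E[h(m_i)]$. Then (b) follows from the identity
$J(m)=2h(m)-\log(1-m^2)$.

Next, $\psi(1\pm m,1\mp m)\geq(\sqrt{1+m}-\sqrt{1-m})^2\geq m^2$ and
$\lambda_i^++\lambda_i^-=a_i(X_t)$. Thus \eqref{eq:Dm} implies
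$\sum_i\E[a_i(X_t)m_i^2]\leq2\cD(t)$. Since
$a_i\leq\sqrt{(G+2\gamma)a_i}+(|\partial_iU|-G)_+$ and $|m_i|\leq1$, (c) follows
from Minkowski's inequality.
\end{proof}

\begin{example}
Let the coordinates be indexed by a discrete torus with $d$ sites, of any fixed
spatial dimension. For $\alpha>0$ and $\beta\in\R$, consider
\[
 U(x)=\frac12\sum_{i\sim j}(x_i-x_j)^2+\sum_i(\alpha x_i^4+\beta x_i^2)
 +\text{constant}.
\]
Then $\nabla^2U\geq2\beta\,\Id$, and $U$ is not convex when $\beta<0$. The high
temperature phase is the set of parameters for which the susceptibility
$\sum_j\int x_ix_j\,\rmd\pi$ is bounded uniformly in the volume. In this phase,
the logarithmic Sobolev constant of $\pi$ is bounded from below uniformly in the
volume \cite{BD,BBD}. Therefore \ass{a:lsi} holds with $\rho$ and $K$ independent
of $d$.
\end{example}

\section{A second order inequality for the Wasserstein distance}
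\label{sec:accel}

The purpose of this section is the following estimate. It says that, as long as
little entropy is produced, $q_t$ is accelerated towards every nearby measure of
smaller entropy.

\begin{proposition}\label{prop:accel}
Assume \ass{a:lsi}. Let $\nu_0$ be regular, $G\geq0$ and $0\leq t_0<t_1$. Let
$q_*$ be a probability measure on $\R^d$ with finite second moment and
$H(q_*|\pi)<\infty$, and set $W(t)=W_2(q_t,q_*)$.
\begin{enumerate}[label=(\alph*)]
\item We have $|W(t_1)-W(t_0)|\leq\int_{t_0}^{t_1}\sqrt{\cD(t)/(2\gamma)}\,\rmd t$.
\item If $\theta\in\mathrm C^2([t_0,t_1])$ is non-negative, and
$\theta=\theta'=0$ at $t_0$ and $t_1$, then
\[
 \frac12\int_{t_0}^{t_1}\theta''W^2\,\rmd t\leq\int_{t_0}^{t_1}\theta\,
 \Big\{H(q_*|\pi)-\cH+\frac{\cD}{\gamma}+\frac K2W^2+\cF_GW\Big\}\,\rmd t .
\]
\end{enumerate}
\end{proposition}

The scheme of the proof is due to Lu \cite{Lu1}, see also \cite{MW}. In these
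works $q_*=\pi$ and the velocities are Gaussian, in which case the entropy of the
velocity controls the log-determinant of its covariance matrix. This is false on
$\{-1,1\}^d$, where a Dirac mass has finite relative entropy. The next lemma,
combined with Lemma~\ref{lem:production}(b), is our substitute.

\begin{lemma}\label{lem:det}
Let $Y=X_t+\xi$, where $\xi$ is independent of $Z_t$, and let $\Sigma(Y)$ be the
conditional covariance matrix of $V_t$ given $Y$. Then
\[
 -\E[\log\det\Sigma(Y)]\leq-\sum_i\E[\log(1-m_i^2)] .
\]
\end{lemma}

\begin{proof}
By the Gram--Schmidt procedure, $\det\Sigma(Y)=\prod_ie_i(Y)$, where $e_i(Y)$ is
the smallest mean square error, given $Y$, of an affine prediction of $V_{t,i}$
from $V_{t,1},\dots,V_{t,i-1}$. Such a prediction is a function of
$(X_t,V_{t,-i},\xi)$. Given these variables, $V_{t,i}$ has variance $1-m_i^2$.
Hence $e_i(Y)\geq\E[1-m_i^2\,|\,Y]$, and Jensen's inequality gives the result.
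\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:accel}]
Note that $U\geq-C(1+|x|^2)$ for some $C$, and that $S(q_*)>-\infty$ because $q_*$
has a second moment. Therefore both terms of
$H(q_*|\pi)=S(q_*)+\int U\rmd q_*$ are finite. The proof has four steps.

\smallskip
(1) \emph{Regularization.} Let $\sigma\in(0,1]$ and $Y_t=X_t+\sigma\xi$, where
$\xi$ is an independent standard Gaussian vector. Denote by $q_t^\sigma>0$ the
density of $Y_t$. Let $f$ be the vector with entries
$f_i=-2v_i\lambda_i=-\partial_iU-a_iv_i$, see \eqref{eq:rates}, and set
\[
 u_t(y)=\E[V_t|Y_t=y],\quad \Sigma_t(y)=\Cov(V_t|Y_t=y),\quad
 \bar f_t(y)=\E[f(Z_t)|Y_t=y].
\]
If $\phi$ is the density of $\sigma\xi$, Dynkin's formula for the functions
$\phi(y-x)$ and $v_i\phi(y-x)$ shows that $q^\sigma$ and $u$ are $\mathrm C^1$ in
$(t,y)$, with
\[
 \partial_tq^\sigma+\dive(q^\sigma u)=0,\qquad
 \partial_t(q^\sigma u)+\dive\big(q^\sigma(u\otimes u+\Sigma)\big)
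 =q^\sigma\bar f .
\]
Thus $A=\partial_tu+\ps{u}{\nabla}u$ is continuous and satisfies
\begin{equation}\label{eq:A}
 q^\sigma A=q^\sigma\bar f-\dive(q^\sigma\Sigma).
\end{equation}
For any function $k$ of the velocity,
\[
 \nabla_y\E[k(V_t)|Y_t=y]=\frac{\Cov(k(V_t),X_t|Y_t=y)}{\sigma^2},\qquad
 \nabla\log q^\sigma_t(y)=\frac{\E[X_t|Y_t=y]-y}{\sigma^2}.
\]
As $X_t$ is bounded for $t\leq t_1$, the functions $u$, $\nabla u$, $\Sigma$,
$\nabla\Sigma$ and $\bar f$ are bounded on $[t_0,t_1]\times\R^d$, and
$|A|\leq C_\sigma(1+|y|)$. In particular $u$ generates a flow $\Phi_{t,s}$, which
maps $q^\sigma_t$ to $q^\sigma_s$. The curves $s\mapsto\Phi_{t,s}(y)$ are
$\mathrm C^2$, with second derivative $A_s(\Phi_{t,s}(y))$.

Let $W_\sigma(t)=W_2(q^\sigma_t,q_*)$, so that $|W_\sigma-W|\leq\sigma\sqrt d$.
Using the flow as a coupling, and $u_{t,i}(Y_t)=\E[m_i|Y_t]$, we get
\[
 |W_\sigma(t_1)-W_\sigma(t_0)|\leq\int_{t_0}^{t_1}\E[|u_t(Y_t)|^2]^{1/2}\rmd t
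 \leq\int_{t_0}^{t_1}\Big(\sum_i\E[m_i^2]\Big)^{1/2}\rmd t .
\]
Lemma~\ref{lem:production}(a) gives (a) as $\sigma\to0$. The same bound shows that
$W_\sigma$ is Lipschitz.

\smallskip
(2) \emph{Semiconcavity.} Fix $t\in(t_0,t_1)$. By the theorems of Brenier and
McCann \cite[Theorems 2.12 and 4.8]{Vil}, the optimal transport from $q_t^\sigma$
to $q_*$ is given by the gradient $T$ of a convex function, which is finite on
$\R^d$ since $q_t^\sigma>0$. Moreover, its almost everywhere derivative $\nabla T$
satisfies
\begin{equation}\label{eq:MA}
 q_t^\sigma=q_*(T)\det\nabla T\qquad\text{almost everywhere.}
\end{equation}
Set $w=W_\sigma^2/2$ and $\bar w(s)=\E[|\Phi_{t,s}(Y_t)-T(Y_t)|^2]/2$. Then
$w\leq\bar w$, with equality at $t$. By step (1), $\bar w$ is $\mathrm C^2$, and
$\bar w''(s)$ is bounded uniformly in $s$ and $t$. Hence $w$ is semiconcave. It is
twice differentiable almost everywhere, and the singular part of its second
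derivative is non-positive, so that
\begin{equation}\label{eq:ibp}
 \int_{t_0}^{t_1}\theta''w\,\rmd t\leq\int_{t_0}^{t_1}\theta w''\,\rmd t .
\end{equation}
In addition, for almost every $t$, with $\zeta(y)=y-T(y)$ and by \eqref{eq:A},
\begin{equation}\label{eq:wpp}
 w''(t)\leq\bar w''(t)=\underbrace{\E[|u_t(Y_t)|^2]
 -\int\ps{\zeta}{\dive(q_t^\sigma\Sigma_t)}\,\rmd y}_{B_1}
 +\underbrace{\E[\ps{\zeta(Y_t)}{f(Z_t)}]}_{B_2}.
\end{equation}

\smallskip
(3) \emph{Bounds on $B_1$ and $B_2$.} The distributional derivative of $T$ is a
measure with values in the non-negative symmetric matrices, and $\nabla T$ is the
density of its absolutely continuous part. As $\Sigma_t\geq0$, an integration by
parts gives
\[
 \int\ps{T}{\dive(q_t^\sigma\Sigma_t)}\,\rmd y
 \leq-\int\tr(\Sigma_t\nabla T)\,q_t^\sigma\,\rmd y .
\]
To justify it, insert a non-negative smooth cut-off and let it increase to $1$,
using $T\in\mathrm L^2(q_t^\sigma)$ and
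$|\dive(q_t^\sigma\Sigma_t)|\leq C_\sigma(1+|y|)q_t^\sigma$. Similarly,
$-\int\ps{y}{\dive(q_t^\sigma\Sigma_t)}\rmd y=\E[\tr\Sigma_t(Y_t)]$. Now
$|u_t|^2+\tr\Sigma_t=d$. The eigenvalues $z$ of $\Sigma_t\nabla T$ are
non-negative and satisfy $1-z\leq-\log z$. By \eqref{eq:MA} and
Lemma~\ref{lem:det},
\begin{equation}\label{eq:B1}
\begin{aligned}
 B_1\leq\E\big[d-\tr(\Sigma_t\nabla T)(Y_t)\big]
 &\leq-\E[\log\det\nabla T(Y_t)]-\E[\log\det\Sigma_t(Y_t)]\\
 &\leq S(q_*)-S(q_t^\sigma)-\sum_i\E[\log(1-m_i^2)] .
\end{aligned}
\end{equation}
For $B_2$, note that $\E[\ps{\xi}{\nabla U(X_t)}]=0$ and that $\zeta(Y_t)$ is a
function of $(X_t,\xi)$. Thus
\[
 B_2=\E[\ps{T(Y_t)-X_t}{\nabla U(X_t)}]-\sum_i\E[\zeta_i(Y_t)a_i(X_t)m_i].
\]
By \ass{a:lsi}, $\ps{y-x}{\nabla U(x)}\leq U(y)-U(x)+K|y-x|^2/2$. Together with
the Cauchy--Schwarz inequality and Lemma~\ref{lem:production}(c), this yields
\begin{equation}\label{eq:B2}
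 B_2\leq\int U\rmd q_*-\int U\rmd q_t+\frac K2\big(W_\sigma(t)+\sigma\sqrt d\big)^2
 +\cF_G(t)W_\sigma(t).
\end{equation}

\smallskip
(4) \emph{Conclusion.} Insert \eqref{eq:wpp}, \eqref{eq:B1} and \eqref{eq:B2} in
\eqref{eq:ibp}, and let $\sigma\to0$. The second moments of $q_t^\sigma$ are
uniformly bounded. Hence $S(q_t^\sigma)$ is uniformly bounded from below, and
$\liminf_{\sigma\to0} S(q_t^\sigma)\geq S(q_t)$. By Fatou's lemma,
\[
 \frac12\int_{t_0}^{t_1}\theta''W^2\rmd t\leq\int_{t_0}^{t_1}\theta\,
 \Big\{H(q_*|\pi)-H(q_t|\pi)-\sum_i\E[\log(1-m_i^2)]+\frac K2W^2+\cF_GW\Big\}\rmd t .
\]
Lemma~\ref{lem:production}(b) completes the proof.
\end{proof}

\section{Dimension-free decay of the relative entropy}
\label{sec:entropy}

We can now state our first result. Recall that $\cR_G$ is defined in
\eqref{eq:remainder}.

\begin{theorem}\label{thm:entropy}
Assume \ass{a:lsi} and let $\nu_0$ be regular. Then, for all $G\geq0$ and
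$t\geq0$,
\[
 H(\nu_t|\mu)\leq2\rme^{-\kappa t}H(\nu_0|\mu)
 +\frac{30}{\rho}\sup_{s\leq t}\cR_G(s),\qquad\text{where }
 \kappa=\frac{\rho}{300\,(G+\gamma+K/\gamma)} .
\]
\end{theorem}

\begin{remark}
The remainder cannot be removed. This follows from the counterexample behind
\cite[Theorem 2]{MW}, which only uses that the speed is bounded.
\end{remark}

If Proposition~\ref{prop:accel} is applied with $q_*=\pi$, then Talagrand's
inequality absorbs the term $KW^2/2$ only when $K<\rho$. This is the condition
imposed in \cite{MW}. We avoid it by choosing $q_*$ close to the current law, and
by renewing this choice on successive time windows. Averaging over a time window
is familiar from the space-time approach to hypocoercivity \cite{AAMN,LW1,Lu2}.
The measure $q_*$ comes from an argument of Otto and Villani \cite{OV}.

\begin{lemma}\label{lem:OV}
Assume \ass{a:lsi}. Let $s>0$, and let $q$ be a probability measure with finite
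second moment and $H(q|\pi)<\infty$. There exists a probability measure $q_*$ with
finite second moment such that
\[
 H(q_*|\pi)\leq\rme^{-2\rho s}H(q|\pi),\qquad
 W_2^2(q,q_*)\leq s\,\{H(q|\pi)-H(q_*|\pi)\}.
\]
\end{lemma}

\begin{proof}
Since $\nabla^2U$ is bounded from below, $H(\cdot|\pi)$ has a gradient flow
$(\eta_r)_{r\geq0}$ for $W_2$ which starts from $q$. Along this flow, the entropy
is absolutely continuous, and for almost every $r$,
\[
 -\frac{\rmd}{\rmd r}H(\eta_r|\pi)=I(\eta_r|\pi)=|\dot\eta_r|^2 ,
\]
where $|\dot\eta_r|$ is the metric speed, see \cite[Chapters 10 and 11]{AGS1} and
\cite[Theorem 9.3]{AGS2}. Take $q_*=\eta_s$. The first bound follows from the
logarithmic Sobolev inequality. The second one follows from
$W_2^2(q,q_*)\leq s\int_0^s|\dot\eta_r|^2\rmd r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Set $\tau=K^{-1/2}$ and $\bar\cR=\sup_{s\leq t}\cR_G(s)$. Note that
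$\kappa\tau\leq1/600$. As $\cH$ is non-increasing, we may assume that $t\geq\tau$.
We bound from below the entropy $\Delta=\cH(0)-\cH(\tau)$ lost in the first
window.

Let $q_*$ be given by Lemma~\ref{lem:OV} for $q=q_0$ and $s=1/(28K)$, and set
$\Gamma=\cH(0)-H(q_*|\pi)$. Since $H(q_0|\pi)\leq\cH(0)$ and $\rho\leq K$,
\begin{equation}\label{eq:Gamma}
 \Gamma\geq\big(1-\rme^{-\rho/(14K)}\big)\cH(0)\geq\frac{\rho}{15K}\cH(0),
 \qquad W(0)^2\leq\frac{\Gamma}{28K}.
\end{equation}
Let $\bar W=\max_{[0,\tau]}W$. By Proposition~\ref{prop:accel}(a) and
Lemma~\ref{lem:balance}, $\bar W\leq W(0)+\sqrt{\tau\Delta/(2\gamma)}$, and
therefore
\begin{equation}\label{eq:Wbar}
 7K\bar W^2\leq\frac\Gamma2+\frac{7K\tau\Delta}{\gamma}.
\end{equation}

We apply Proposition~\ref{prop:accel}(b) on $[0,\tau]$ with
$\theta(r)=30r^2(\tau-r)^2/\tau^5$. This function has integral $1$ and is at most
$2/\tau$. The negative part of $\theta''$ has integral $20K/\sqrt3\leq12K$. On
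$[0,\tau]$ we have $H(q_*|\pi)-\cH\leq\Delta-\Gamma$, and
$\int\theta\cD\leq2\Delta/\tau$. Using Jensen's inequality for $\int\theta\cF_G$,
we obtain
\[
 -6K\bar W^2\leq\Delta-\Gamma+\frac{2\Delta}{\gamma\tau}+\frac K2\bar W^2
 +\bar W\sqrt{\frac{4(G+2\gamma)\Delta}{\tau}}+\bar W\sqrt{\bar\cR}.
\]
We apply $\bar Wy\leq K\bar W^2/4+y^2/K$ to the last two terms. Since
$K\tau^2=1$,
\[
 \Gamma\leq7K\bar W^2+\tau\Delta\Big\{\sqrt K+\frac{2K}\gamma+4G+8\gamma\Big\}
 +\frac{\bar\cR}{K}.
\]
By \eqref{eq:Gamma}, \eqref{eq:Wbar} and $2\sqrt K\leq\gamma+K/\gamma$, it follows
that
\[
 \frac{\rho}{30K}\cH(0)\leq\frac\Gamma2
 \leq10\,\tau\Delta\Big(G+\gamma+\frac K\gamma\Big)+\frac{\bar\cR}{K}.
\]
With $h_*=30\bar\cR/\rho$, this reads $\Delta\geq\kappa\tau(\cH(0)-h_*)$, that is
\[
 \cH(\tau)-h_*\leq(1-\kappa\tau)(\cH(0)-h_*).
\]
The laws $\nu_{k\tau}$ are regular, so the same inequality holds on each of the
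first $n=\lfloor t/\tau\rfloor$ windows. Hence
$\cH(t)\leq\cH(n\tau)\leq\rme^{-\kappa n\tau}\cH(0)+h_*$, and
$\rme^{\kappa\tau}\leq2$ concludes the proof.
\end{proof}

\section{Confinement of the largest coordinate}
\label{sec:lyap}

To use Theorem~\ref{thm:entropy}, we need the partial derivatives of $U$ to stay
moderate along the trajectory, and not only at equilibrium. We give two sufficient
conditions. The first one asks that the nearly maximal coordinates be pushed
towards the origin. It involves neither convexity nor sparsity.

\begin{assumption}\label{a:max}
There exist $p\geq1$, $M\geq1$ and $\vartheta\in(0,1)$ such that, for all
$x\in\R^d$,
\begin{enumerate}[label=(\roman*)]
\item $|\nabla U(x)|_\infty\leq M(1+|x|_\infty)^p$;
\item if $|x|_\infty\geq M$ and $|x_i|\geq\vartheta|x|_\infty$, then
$\sign(x_i)\,\partial_iU(x)\geq|x|_\infty^p/M$.
\end{enumerate}
\end{assumption}

The second one replaces this maximum principle by a condition on the geometry of
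the interaction. It covers all well-conditioned Gaussian fields of finite range on
a lattice, and their perturbations by bounded forces.

\begin{assumption}\label{a:graph}
The coordinates are the vertices of a connected graph with distance $\dist$. There
exist $M\geq1$ and $U_0\in\mathrm C^2(\R^d)$ such that
\begin{enumerate}[label=(\roman*)]
\item every ball of radius $r$ has at most $M(1+r)^M$ vertices;
\item $\nabla U_0(0)=0$, $M^{-1}\Id\leq\nabla^2U_0\leq M\,\Id$, and
$\partial_i\partial_jU_0=0$ if $\dist(i,j)>1$;
\item $|\nabla U-\nabla U_0|_\infty\leq M$ on $\R^d$.
\end{enumerate}
In this case, we set $p=1$.
\end{assumption}

In this section and the next one, $C$ and $c$ are positive constants which may
change from line to line. They only depend on $\gamma,K,p,M$ and $\vartheta$. In
particular, they do not depend on $d$ or $\rho$.

\begin{proposition}\label{prop:lyap}
Assume \ass{a:max} or \ass{a:graph}. Then
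$|\nabla U(x)|_\infty\leq C(1+|x|_\infty)^p$, and there exists a $\mathrm C^1$
function $\cV$ on $\R^d\times\{-1,1\}^d$ such that
\[
 \exp(c|x|_\infty^{p+1})\leq\cV(x,v)\leq Cd\exp(C|x|_\infty^{p+1}),\qquad
 \cL\cV\leq-\cV+Cd^C .
\]
\end{proposition}

\begin{proof}
The bound on $\nabla U$ is clear, since under \ass{a:graph} the degrees and the
entries of $\nabla^2U_0$ are bounded. Write $N=|x|_\infty$. We construct constants
$\epsilon>0$ and $\omega\in(0,1)$, and functions $\cV_1,\dots,\cV_d$, such that
\begin{equation}\label{eq:Vk}
 \rme^{\epsilon|x_k|^{p+1}}\leq\cV_k\leq C\rme^{CN^{p+1}},\qquad
 \cL\cV_k+2\cV_k\leq C\rme^{\omega\epsilon N^{p+1}} .
\end{equation}
This is enough. Indeed, $\cV=\sum_k\cV_k$ is at least $y=\rme^{\epsilon N^{p+1}}$,
so that $\cL\cV+\cV\leq Cdy^\omega-y\leq(Cd)^{1/(1-\omega)}$. Below, $\chi$ is a
fixed smooth non-decreasing function, equal to $1$ on $(-\infty,-1]$ and to $2$ on
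$[1,\infty)$.

\smallskip
(A) Assume \ass{a:max}. Take $\epsilon=1/\{4M(p+1)\}$ and
$\cV_k=\chi(v_kx_k)\rme^{\epsilon|x_k|^{p+1}}$. By \ass{a:max}(i),
\[
 \cL\cV_k+2\cV_k\leq C(1+N)^p\rme^{\epsilon|x_k|^{p+1}} .
\]
This gives \eqref{eq:Vk} with $\omega=(1+\vartheta)/2$ if $|x_k|<\vartheta N$, or
if $N$ is smaller than a given constant $N_0\geq\max(M,1/\vartheta)$. Suppose now
that $|x_k|\geq\vartheta N$ and $N\geq N_0$, so that \ass{a:max}(ii) applies. If
$v_kx_k>0$, then $\lambda_k\geq N^p/M$ and a flip of $v_k$ halves $\cV_k$. Thus
$\cL\cV_k/\cV_k\leq N^p/(4M)-N^p/(2M)$. If $v_kx_k<0$, then $\lambda_k=\gamma$ and
a flip doubles $\cV_k$. Thus $\cL\cV_k/\cV_k\leq\gamma-(\vartheta N)^p/(4M)$. Both
bounds are below $-2$ for $N_0$ large enough.

\smallskip
(B) Assume \ass{a:graph}. We localize a variant of the Lyapunov function of
\cite{BRZ}. Fix $k$ and let $w_i=\rme^{-\eta\dist(i,k)}$, where
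$0<\eta\leq1/(2M^2)$. Until $\eta$ is chosen, the constants do not depend on it.

We have $\nabla U_0(x)=Qx$ with $Q=\int_0^1\nabla^2U_0(sx)\rmd s$. The expansion
$Q^{-1}=M^{-1}\sum_{n\geq0}(\Id-Q/M)^n$ gives the classical estimate
$|(Q^{-1})_{ij}|\leq M\rme^{-\dist(i,j)/M^2}$, see \cite{DMS}. Since
$w_i\leq w_j\rme^{\eta\dist(i,j)}$, \ass{a:graph}(i) implies that
\begin{equation}\label{eq:l1}
 \sum_iw_i|x_i|\leq C\sum_iw_i|\partial_iU_0(x)| .
\end{equation}
Define the local energy
\[
 E(x)=\sum_iw_ix_i\int_0^1\partial_iU_0(sx)\,\rmd s
 =\sum_{i,j}w_ix_ix_j\int_0^1(1-s)\,\partial_i\partial_jU_0(sx)\,\rmd s .
\]
Replacing $w_i$ by $\sqrt{w_iw_j}$ in the last sum changes it by at most
$C\eta\sum_iw_ix_i^2$. Moreover, differentiating the first expression,
\[
 \partial_jE-w_j\partial_jU_0
 =\sum_i(w_i-w_j)x_i\int_0^1s\,\partial_i\partial_jU_0(sx)\,\rmd s ,
\]
and $|w_i-w_j|\leq2\eta w_i$ for neighbours. By \ass{a:graph}(ii) and
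\eqref{eq:l1}, we can therefore fix $\eta$, depending only on $M$, such that
\begin{equation}\label{eq:E}
 \frac1{4M}\sum_iw_ix_i^2\leq E\leq M\sum_iw_ix_i^2,\qquad
 \sum_i|\partial_iE-w_i\partial_iU_0|\leq\frac12\sum_iw_i|\partial_iU_0| .
\end{equation}
From now on, $\sum_iw_i\leq C$. Set $s_i=v_i\partial_iU_0(x)$ and
$\cV_k=\exp\{E/4+\sum_iw_i\chi(s_i)\}$. The first part of \eqref{eq:Vk} holds with
$\epsilon=1/(16M)$.

The derivative of $\sum_iw_i\chi(s_i)$ along the flow is bounded by $C$. A flip of
$v_i$ multiplies $\cV_k$ by a factor in $[\rme^{-w_i},\rme^{w_i}]$. When
$s_i\geq1$, this factor equals $\rme^{-w_i}\leq1-w_i/2$. Finally,
$|\lambda_i-(s_i)_+|\leq M+\gamma$. By \eqref{eq:E} and \eqref{eq:l1},
\[
 \frac{\cL\cV_k}{\cV_k}\leq C+\sum_iw_i\Big\{\frac{s_i}4+\frac{|s_i|}8
 -\frac{(s_i)_+}2\Big\}=C-\frac18\sum_iw_i|s_i|\leq C-c\sum_iw_i|x_i| .
\]
Hence $\cL\cV_k\leq-2\cV_k$ unless $\sum_iw_i|x_i|\leq C$. In the latter case,
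$E\leq CN$ by \eqref{eq:E}, and $\cL\cV_k+2\cV_k\leq C\rme^{CN}$. This proves
\eqref{eq:Vk} with $\omega=1/2$.
\end{proof}

By Dynkin's formula and optional stopping, Proposition~\ref{prop:lyap} implies
that for every initial state $z$ and all $t,B\geq0$,
\begin{gather}
 P_t\cV(z)\leq\rme^{-t}\cV(z)+Cd^C,\label{eq:moment}\\
 \PP_z\Big(\sup_{s\leq t}|X_s|_\infty\geq B\Big)
 \leq\rme^{-cB^{p+1}}\{\cV(z)+Cd^Ct\}.\label{eq:exit}
\end{gather}
Since $\mu$ is invariant, \eqref{eq:moment} gives
$\mu(\min(\cV,n))\leq\mu(\min(\rme^{-t}\cV+Cd^C,n))$ for all $n$. Letting
$t\to\infty$ and then $n\to\infty$, we get
\begin{equation}\label{eq:muV}
 \mu(\cV)\leq Cd^C .
\end{equation}

\begin{example}
If $|x_i|\geq|x|_\infty/2$, then
$\sign(x_i)\partial_iU(x)\geq\alpha|x|_\infty^3/2-C'|x|_\infty$, where $C'$ only
depends on $\beta$ and on the spatial dimension. Thus \ass{a:max} holds with
$p=3$, $\vartheta=1/2$, and $M$ independent of the volume.
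\end{example}

\section{Mixing time and cost of a sample}
\label{sec:mixing}

We come to the main result. For $z=(x,v)$ and $\varepsilon\in(0,1/2]$, set
\begin{equation}\label{eq:ell}
 \ell=\log\frac{dK(2+|x|_\infty)}{\rho\,\varepsilon}\geq1,\qquad
 L=|x|_\infty^p+\ell^{\,p/(p+1)} .
\end{equation}

\begin{theorem}\label{thm:mixing}
Assume \ass{a:lsi}, and either \ass{a:max} or \ass{a:graph}. There exists $C_*$,
which only depends on $\gamma,K,p,M$ and $\vartheta$, such that for all
$z\in\R^d\times\{-1,1\}^d$ and $\varepsilon\in(0,1/2]$,
\[
 \tv{\delta_zP_t-\mu}\leq\varepsilon\qquad\text{for all }
 t\geq t_*=C_*\,\frac{L\,\ell}{\rho},
\]
where $\ell$ and $L$ are given by \eqref{eq:ell}.
\end{theorem}

The law $\delta_zP_t$ has a singular part at all times, so that its relative
entropy is infinite. The following lemma isolates a regular part. A crude bound is
sufficient, because only the logarithm of the entropy enters the mixing time.

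\begin{lemma}\label{lem:regular}
Under the assumptions of Theorem~\ref{thm:mixing}, let the process start from $z$,
and let $\mathsf G$ be the event that every velocity is flipped at least once
before $t_1=\ell/\gamma$. Then $\PP(\mathsf G)\geq1-\varepsilon/2$. The law
$\bar\nu$ of $Z_{t_1}$ given $\mathsf G$ is regular, and
$H(\bar\nu|\mu)\leq\rme^{C\ell}$.
\end{lemma}

\begin{proof}
The flips of each velocity contain a Poisson process of rate $\gamma$. Hence
$\PP(\mathsf G^{\mathrm c})\leq d\rme^{-\ell}\leq\varepsilon/2$.

Up to time $t_1$, all the rates are bounded by
$\bar\lambda=\gamma+C(1+|x|_\infty+t_1)^p\leq\rme^{C\ell}$. On the event that each
$v_i$ is flipped exactly $n_i\geq1$ times, the flip times thus have a joint
density bounded by $\prod_i\bar\lambda^{n_i}$. The coordinate $X_{t_1,i}$ only
depends on the flip times of $v_i$, and is an affine function of the first one,
with slope $\pm2$. We integrate out the other flip times and sum over the $n_i$.
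This shows that the law of $X_{t_1}$, restricted to $\mathsf G$, has a density
bounded by
\[
 \Big(\sum_{n\geq1}\frac{\bar\lambda^nt_1^{n-1}}{2(n-1)!}\Big)^d
 =\big(\bar\lambda\rme^{\bar\lambda t_1}/2\big)^d .
\]
Therefore $\bar\nu$ is regular, and
\[
 H(\bar\nu|\mu)\leq\log2+d(\log\bar\lambda+\bar\lambda t_1)
 +\sup\{U(y):|y|_\infty\leq|x|_\infty+t_1\}.
\]
By \eqref{eq:muV} and Markov's inequality, the cube $[-C\ell,C\ell]^d$ has mass at
least $1/2$ under $\pi$. It thus contains a point at which
$U\leq\log2+d\log(2C\ell)$. The bound on $\nabla U$ then shows that the supremum
above is at most $\rme^{C\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
Let $B^{p+1}=C_1(|x|_\infty^{p+1}+\ell)$, where $C_1\geq1$ is chosen below, and
let $G$ be the maximum of $|\nabla U|_\infty$ on $[-B,B]^d$. We apply
Theorem~\ref{thm:entropy} with $\nu_0=\bar\nu$. Since $\PP(\mathsf G)\geq1/2$, the
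Markov property gives $\bar\nu P_s\leq2\delta_zP_{t_1+s}$. By
Proposition~\ref{prop:lyap} and \eqref{eq:moment}, for all $s\geq0$,
\begin{align*}
 \cR_G(s)&\leq Cd\,\E_z\big[(1+|X_{t_1+s}|_\infty)^{2p}\,
 \mathbf 1\{|X_{t_1+s}|_\infty>B\}\big]\\
 &\leq Cd\,\rme^{-cB^{p+1}/2}P_{t_1+s}\cV(z)
 \leq\exp\big\{(C-cC_1/2)(|x|_\infty^{p+1}+\ell)\big\}.
\end{align*}
As $\rho\varepsilon^2\geq K\rme^{-2\ell}$, we can fix $C_1$ such that
$30\cR_G(s)/\rho\leq\varepsilon^2/4$ for all $s$. Then $G\leq CL$, and
$\kappa\geq c\rho/L$. By Theorem~\ref{thm:entropy} and Lemma~\ref{lem:regular},
\[
 H(\bar\nu P_s|\mu)\leq2\rme^{C\ell-c\rho s/L}+\varepsilon^2/4\leq\varepsilon^2/2
\]
as soon as $s\geq CL\ell/\rho$. For such $s$, Pinsker's inequality gives
\[
 \tv{\delta_zP_{t_1+s}-\mu}\leq\PP(\mathsf G^{\mathrm c})+\tv{\bar\nu P_s-\mu}
 \leq\varepsilon .
\]
Finally, $t_1\leq CL\ell/\rho$ because $L\geq1$ and $\rho\leq K$.
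\end{proof}

We now turn this bound into a cost. For $G\geq0$, let $(P_t^G)_{t\geq0}$ be the
semigroup of the PDMP with truncated rates $\lambda_i^G=\min(\lambda_i,G+\gamma)$.
This process is simulated by thinning. Each coordinate carries a Poisson clock of
rate $G+\gamma$. When the $i$th clock rings, $\partial_iU$ is evaluated, and $v_i$
is flipped with probability $\lambda_i^G/(G+\gamma)$.

\begin{corollary}\label{cor:cost}
In the setting of Theorem~\ref{thm:mixing}, there exists a constant $C$ such that,
with $G=CL$, we have $\tv{\delta_zP^G_{t_*}-\mu}\leq2\varepsilon$. The mean number
of partial derivatives evaluated up to time $t_*$ is
$d(G+\gamma)t_*=O(dL^2\ell/\rho)$.
\end{corollary}

\begin{proof}
We have $t_*\leq\rme^{C\ell}$. By \eqref{eq:exit}, if
$B^{p+1}=C_2(|x|_\infty^{p+1}+\ell)$ with $C_2$ large enough, the zigzag process
stays in $[-B,B]^d$ up to time $t_*$ with probability at least $1-\varepsilon$.
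For $G=CL$ with $C$ large enough, $\lambda_i^G=\lambda_i$ on this cube. Couple the
two processes synchronously, as in \cite[Sections 5 and 6]{DGM}. They coincide
until they leave the cube, so that
$\tv{\delta_zP^G_{t_*}-\delta_zP_{t_*}}\leq\varepsilon$.
\end{proof}

\begin{remark}
Fix all the constants and $\varepsilon$, and let $p=1$. From any point with
$|x|_\infty=O(\sqrt{\log d})$, the mixing time is $O(\log^{3/2}d)$ and the cost is
$O(d\log^2d)$. We do not claim that these powers of the logarithm are optimal.
\end{remark}

\begin{example}
Fix $\alpha$ and $\beta$ in the high temperature phase, and any $\gamma>0$. From
any configuration with bounded spins, the zigzag process mixes in a time
$O(\log^{7/4}d)$. A sample is obtained with $O(d\log^{5/2}d)$ evaluations of a
partial derivative, each of which involves a bounded number of spins.
\end{example}

\section{Slow mixing on a tree}
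\label{sec:tree}

For a well-conditioned Gaussian target, the Langevin diffusion mixes in a time
$O(\log d)$ from any point of polynomial norm. One could therefore expect the
assumptions of Section~\ref{sec:lyap} to be technical. We end by showing that they
are not. The target below satisfies \ass{a:lsi}, \ass{a:max}(i) with $p=1$, and
\ass{a:graph}(ii)-(iii) on a graph of bounded degree, with constants independent
of $d$. Hence neither \ass{a:max}(ii) nor \ass{a:graph}(i) can be dropped from
Theorem~\ref{thm:mixing}.

\begin{theorem}\label{thm:tree}
For infinitely many $d$, there exists a centered Gaussian measure $\pi$ on $\R^d$
with the following properties. Its precision matrix has its spectrum in $[1/2,2]$,
and at most $4609$ non-zero entries in each row. For all $\gamma>0$, if
$R=\max(32\gamma,\sqrt{32\log(8d)})$ and $x=(R,\dots,R)$, then for all
$v\in\{-1,1\}^d$,
\[
 \tv{\delta_{(x,v)}P_t-\mu}\geq1/2\qquad\text{for all }t\leq d^{1/20}.
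\]
\end{theorem}

The initial coordinates have the same order as the largest coordinate of a sample
from $\pi$. The large values are created by the dynamics. Each generation of the
tree pushes the next one outwards for as long as it needs to come back itself.

\begin{proof}
Let $b=48^2$. The coordinates are the vertices of the complete $b$-ary tree of
height $n$, in which the leaves have height $0$. Let $\bar x_i$ be the average of
$x$ over the children of $i$, with $\bar x_i=0$ for a leaf. Up to a constant, set
\[
 U(x)=\frac12\sum_i(x_i-12\,\bar x_i)^2 .
\]
Since $12|\bar x|\leq12|x|/\sqrt b=|x|/4$, the spectrum of $\nabla^2U$ lies in
$[9/16,25/16]$. A vertex only interacts with its children, its siblings and its
parent, so that each row has at most $2b+1$ non-zero entries.

Write $r=R+t$, so that $|X_t|_\infty\leq r$. If $j$ is the parent of $i$, then
$\partial_iU(x)=x_i-12\bar x_i-(12/b)(x_j-12\bar x_j)$. For the root, the last
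term is absent. As $12\cdot13\leq b$, in both cases
\begin{equation}\label{eq:force}
 \partial_iU(X_t)\leq2r-12\,\bar X_{t,i}.
\end{equation}

We first show that a strong force is obeyed most of the time. Let
$\sigma_i=\inf\{t\geq0:\partial_iU(X_t)>-R\}$, and let $T_i(t)$ be the time spent
by $V_i$ at $-1$ during $[0,t]$. Consider
\[
 M^i_t=\frac{3-V_{t,i}}2\exp\Big\{\frac R2\Big(T_i(t)-\frac t{16}\Big)\Big\}.
\]
Before $\sigma_i$, if $V_{t,i}=1$, then $\lambda_i=\gamma$ and the drift of $M^i$
is $(\gamma-R/32)M^i\leq0$. If $V_{t,i}=-1$, then $\lambda_i\geq R$ and the drift
is $(15R/32-\lambda_i/2)M^i\leq0$. So $M^i$ stopped at $\sigma_i$ is a
non-negative supermartingale. It reaches $\rme^{R^2/32}$ with probability at most
$2\rme^{-R^2/32}\leq1/(4d)$. Since $X_{t,i}=r-2T_i(t)$, with probability at least
$3/4$,
\begin{equation}\label{eq:obey}
 X_{t,i}\geq7r/8\qquad\text{for all $i$ and all }t\leq\sigma_i .
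\end{equation}

Let $r_k=(3/2)^{k+1}R$. On the event \eqref{eq:obey}, we prove by induction on $k$
that every vertex $i$ of height $k$ satisfies
\begin{equation}\label{eq:induction}
 X_{t,i}\geq r/4\qquad\text{as long as }r\leq r_k .
\end{equation}
For a leaf, $X_{t,i}\geq2R-r\geq r/4$ if $r\leq3R/2$. Let $i$ have height
$k\geq1$. By the induction hypothesis and \eqref{eq:force},
$\partial_iU(X_t)\leq-r\leq-R$ as long as $r\leq r_{k-1}$. In this range,
\eqref{eq:obey} gives $X_{t,i}\geq7r/8$. For $r_{k-1}\leq r\leq r_k$, the speed
being $1$,
\[
 X_{t,i}\geq\frac78r_{k-1}-(r-r_{k-1})=\frac54r_k-r\geq\frac r4 .
\]
This proves \eqref{eq:induction}.

We have $R\geq8$ and $d\leq b^{n+1}\leq(3/2)^{20(n+1)}$. Thus $t\leq d^{1/20}$
implies $R+t\leq r_n$. At such a time, the root coordinate is at least $2$ with
probability at least $3/4$. Under $\pi$, this coordinate is symmetric with
variance at most $2$, so it exceeds $2$ with probability at most $1/4$.
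\end{proof}

\appendix

\section{On the forward equation}
\label{app:forward}

\begin{proof}[Proof of Lemma~\ref{lem:balance}]
Up to time $t_1$, the process stays in a compact set, on which the rates are
bounded by some $\bar\lambda$. By adding jumps which do not move the state, we may
assume that the jump times form a Poisson process of rate $d\bar\lambda$. Consider
densities $n$ with respect to the product of the Lebesgue measure and of the
uniform law. The jump kernel acts on them by $n\mapsto n+Qn/(d\bar\lambda)$, where
\[
 Qn=\sum_i\{(\lambda_in)\circ F_i-\lambda_in\}.
\]
This operator is bounded on $\mathrm L^\infty$, and the free transport is an
isometry. Summing over the number of jumps shows that $\nu_t$ has a bounded and
compactly supported density $n_t$. It also shows that, for almost every $x$, the
map $t\mapsto n_t(x+tv,v)$ is Lipschitz, with derivative $(Qn_t)(x+tv,v)$.

We have $g_t=\rme^Un_t$ and $\lambda_i-\lambda_i\circ F_i=v_i\partial_iU$.
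Therefore, along the lines $t\mapsto(x+tv,v)$,
\begin{equation}\label{eq:forward}
 \frac{\rmd}{\rmd t}g=\sum_i(\lambda_i\circ F_i)(g\circ F_i-g).
\end{equation}
Let $\eta>0$ and $\Psi(y)=(y+\eta)\log(y+\eta)-\eta\log\eta$. Along the same
lines,
\[
 \frac{\rmd}{\rmd t}\{\rme^{-U}\Psi(g)\}=\rme^{-U}\sum_i
 \Big[(\lambda_i\circ F_i)\{\Psi(g)+\Psi'(g)(g\circ F_i-g)\}-\lambda_i\Psi(g)\Big].
\]
All the terms are bounded and compactly supported. We integrate in $(t,x,v)$, and
change the sign of $v_i$ in the terms which contain $\lambda_i\circ F_i$. This
gives
\[
 \int\Psi(g_{t_0})\,\rmd\mu-\int\Psi(g_{t_1})\,\rmd\mu
 =\int_{t_0}^{t_1}\sum_i\int\lambda_i\,\psi(g_t+\eta,g_t\circ F_i+\eta)\,
 \rmd\mu\,\rmd t .
\]
The lemma follows as $\eta\to0$, by dominated convergence on the left and Fatou's
lemma on the right.
\end{proof}

Equation \eqref{eq:forward} also gives the invariance of $\mu$, with no
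integrability condition on $\nabla U$. Let $g_0$ be the indicator function of
$\{|x|_\infty\leq B\}$. Constants solve \eqref{eq:forward}, so that by
Gr\"onwall's lemma $g_t=1$ on $\{|x|_\infty<B-t\}$. This set cannot be reached at
time $t$ from $\{|x|_\infty>B\}$. Hence $\mu P_t$ and $\mu$ coincide on it, and
$B$ is arbitrary.

\end{document}
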